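\documentclass[11pt]{article}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{condTV}{Condition TV}
\newtheorem*{condLAN}{Condition LAN}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{On Superefficient Estimators\\ and their Attainable Limit Laws}
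\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a smooth parametric model, the asymptotic variance of a regular estimator is at least the inverse Fisher information. Without regularity the bound can fail, though only on a Lebesgue null set and, for a scalar parameter, only on a countable set. These necessary conditions leave open which functions actually occur as asymptotic variances, and which families of distributions occur as limit laws. We answer both questions for randomized estimators that converge in law at every parameter value. For a scalar parameter, a nonnegative function is the variance of an asymptotically normal estimator if and only if it is of Baire class one and the set where it violates the information bound is scattered. In every dimension, we give a geometric characterization of the attainable covariances that nowhere exceed the information bound, and of the attainable joint limits of an estimator and the score. Arbitrary families of limit laws are characterized by inequalities for the Bayes risks of finitely supported priors in the Gaussian shift experiment. All of these results rest on a theorem that assembles a single estimator from estimators designed for one parameter value each.
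\end{abstract}

\tableofcontents

\section{Introduction}

The study of asymptotic efficiency goes back to Fisher \cite{Fisher22}, who held that the limiting variance $v(\theta)$ of an asymptotically normal estimator cannot be less than the reciprocal $1/I_\theta$ of the information. Hodges showed that the bound can fail at any one chosen point. Le Cam \cite{LeCam53} and Bahadur \cite{Bahadur64} showed that the points of failure, or of \emph{superefficiency}, form a Lebesgue null set. For regular estimators there are no such points \cite{Hajek70}, and for a scalar parameter there are at most countably many \cite{Vovk09}. Each of these theorems excludes some functions $v$, but none says that the remaining functions occur. The question raised by Hodges' example has thus remained open: which functions \emph{are} asymptotic variances?

The same gap appears in the local theory. Near a fixed parameter value, an estimator behaves like a decision rule in a Gaussian shift experiment, and any such rule can be imitated by an estimator built with knowledge of that value. A statistician has no such knowledge and must use one estimator everywhere. We would therefore like to know which assignments of a Gaussian rule to every parameter value come from a single estimator.

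In this paper we settle both questions. The answers are phrased in terms of \emph{stratifications}, i.e., countable partitions of the parameter space into $\sigma$-compact sets. Roughly, an estimator can behave as though it had been told which stratum contains the parameter, and it can do no more than this. What constrains it at a point is the set of directions from which the stratum approaches that point.

For a scalar parameter, the conclusion is that $v\ge0$ is an asymptotic variance if and only if $v$ is of Baire class one and the set $\{\theta: v(\theta)<1/I_\theta\}$ is \emph{scattered}, meaning that each of its nonempty subsets has an isolated point. Countability is thus not enough. No asymptotically normal estimator is superefficient at every rational, however small the gains. In higher dimensions, a matrix function $\Sigma$ with $0\preceq\Sigma_\theta\preceq I_\theta^{-1}$ is an asymptotic covariance if and only if it is of Baire class one and, for some stratification, $\Sigma_\theta I_\theta e=e$ for every direction $e$ tangent to the stratum at $\theta$. Both statements follow from a characterization of limit laws that makes no assumption of normality.

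\subsection{Overview of the paper}

Section~\ref{sec:prelim} describes the model and collects the facts about local experiments and stratifications that we use. The topological lemmas are proved in Appendix~\ref{app}. Section~\ref{sec:prior} reviews what is known about superefficiency.

In Section~\ref{sec:glue}, we show how to combine a family of estimators, one for each parameter value, into a single estimator.

In Section~\ref{sec:joint}, we characterize the joint limits of an estimator and the score.

In Section~\ref{sec:bayes}, we characterize the limit laws of the estimator alone, using a separating hyperplane argument.

In Section~\ref{sec:cov}, we specialize to normal limits and obtain the results on variances and covariances stated above.

Section~\ref{sec:examples} contains examples, and Section~\ref{sec:remarks} contains remarks and open problems.

\section{Preliminaries}\label{sec:prelim}

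Let $\Theta\subseteq\R^d$ be open and nonempty. For each $n\ge1$, let $(P_{n,\theta})_{\theta\in\Theta}$ be a family of probability measures on a sample space $X_n$. An \emph{estimator} is a sequence $T=(T_n)$, where $T_n$ is a measurable $\R^d$-valued function of the observation and of an independent uniform random variable. Estimators may therefore be randomized. We assume the following two conditions throughout.

\begin{condTV}[continuity]
For each $n$, the map $\theta\mapsto P_{n,\theta}$ is continuous in total variation.
\end{condTV}

\begin{condLAN}[local asymptotic normality]
There are a nonrandomized estimator $\hat\theta$ and positive definite matrices $I_\theta$ such that, for every $\theta\in\Theta$, the vector $Z_{n,\theta}=\sqrt n(\hat\theta_n-\theta)$ converges in law to $\cN(0,I_\theta^{-1})$ under $P_{n,\theta}$ and, whenever $h_n\to h$,
\[
\log\frac{\mathrm dP_{n,\theta+h_n/\sqrt n}}{\mathrm dP_{n,\theta}}
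= h\tr I_\theta Z_{n,\theta}-\tfrac12 h\tr I_\theta h+o_{P_{n,\theta}}(1).
\]
\end{condLAN}

Both conditions hold for i.i.d.\ samples from a model that is differentiable in quadratic mean with nonsingular information, provided some estimator $\hat\theta$ is asymptotically linear with the efficient influence function at every $\theta$. Under the usual hypotheses, the maximum likelihood estimator serves \cite[Thms.~5.39 and~7.2]{vdV98}. The vector $I_\theta Z_{n,\theta}$ is then asymptotically equivalent to the normalized score.

Let $\BL$ be the set of functions on a given Euclidean space that are $1$-Lipschitz and bounded by $1$ in absolute value. We metrize weak convergence by
\[
\rho(\mu,\nu)=\sup_{f\in\BL}\Bigl(\int f\dd\mu-\int f\dd\nu\Bigr).
\]
This metric is separable, bounded by $2$, and convex in each argument. If two random vectors differ with probability $\delta$, their laws are within distance $2\delta$. We write $\preceq$ for the positive semidefinite order.

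\subsection{Limit fields and local rules}

For an estimator $T$, let $\Lambda_n(T,\theta)$ be the law of $\bigl(Z_{n,\theta},\sqrt n(T_n-\theta)\bigr)$ under $P_{n,\theta}$, and let $\lambda_n(T,\theta)$ be its second marginal. Both are continuous in $\theta$ by (TV), because
\begin{equation}\label{eq:cont}
\rho\bigl(\Lambda_n(T,\theta),\Lambda_n(T,\theta')\bigr)\le \|P_{n,\theta}-P_{n,\theta'}\|_1+\sqrt{2n}\,|\theta-\theta'|.
\end{equation}

\begin{definition}
A \emph{field} is a map defined on $\Theta$. Let $T$ be an estimator.
\begin{enumerate}
\item $T$ has \emph{limit field} $L$ if $\lambda_n(T,\theta)\to L_\theta$ for every $\theta$.
\item $T$ has \emph{joint limit field} $Q$ if $\Lambda_n(T,\theta)\to Q_\theta$ for every $\theta$.
\item $T$ has \emph{asymptotic covariance} $\Sigma$ if it has limit field $\theta\mapsto\cN(0,\Sigma_\theta)$. Singular matrices are allowed.
\end{enumerate}
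\end{definition}

\begin{definition}
A \emph{rule at} $p\in\Theta$ is a probability measure $Q$ on $\R^d\times\R^d$ whose first marginal is $\cN(0,I_p^{-1})$. For $h\in\R^d$, put $w_h(z)=\exp(h\tr I_pz-\frac12h\tr I_ph)$ and define the probability measure $Q^h$ by
\[
\int f\dd Q^h=\int f(z-h,y-h)\,w_h(z)\,Q(\mathrm dz,\mathrm dy).
\]
The second marginals of $Q$ and $Q^h$ are written $\bar Q$ and $\bar Q^h$. The rule is \emph{equivariant} if $Q^h=Q$ for all $h$.
\end{definition}

A rule is a randomized estimator in the Gaussian shift experiment. One observes $Z\sim\cN(h,I_p^{-1})$ and draws the estimate $Y$ from the conditional law given $Z$ under $Q$. Then $Q^h$ is the law of $(Z-h,Y-h)$. The map $h\mapsto Q^h$ is continuous by dominated convergence. The map $Q\mapsto Q^h$ is affine, and it is continuous on the rules at $p$ because $w_h$ is continuous and uniformly integrable with respect to them.

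The next lemma is standard. Here and below, $(n_i)$ always denotes a strictly increasing sequence of integers.

\begin{lemma}\label{lem:local}
Let $p\in\Theta$ and let $Q$ be a rule at $p$.
\begin{enumerate}
\item If $\Lambda_{n_i}(T,p)\to Q$ and $\sqrt{n_i}(\theta_i-p)\to h$, then $\Lambda_{n_i}(T,\theta_i)\to Q^h$.
\item There is an estimator $T$ with $\Lambda_n(T,p)\to Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(Z,Y)\sim Q$. By (LAN), under $P_{n_i,p}$ the pair $\bigl(Z_{n_i,p},\sqrt{n_i}(T_{n_i}-p)\bigr)$ and the likelihood ratio of $P_{n_i,\theta_i}$ converge jointly to $(Z,Y)$ and $w_h(Z)$. As $w_h(Z)$ has mean one, the laws $P_{n_i,\theta_i}$ are contiguous to $P_{n_i,p}$. By Le Cam's third lemma \cite[Thm.~6.6]{vdV98}, the law of the pair under $P_{n_i,\theta_i}$ tends to $w_h\cdot Q$. Centering at $\theta_i$ subtracts $h+o(1)$ from both components.

(2) By Skorokhod's representation theorem, there are random vectors $Z_n'\to Z$ almost surely such that $Z_n'$ has the law of $Z_{n,p}$ under $P_{n,p}$. Enlarge the probability space so that it carries $Y$ with $(Z,Y)\sim Q$, and let $\kappa_n$ be a regular conditional law of $Y$ given $Z_n'$. Put $T_n=p+Y_n/\sqrt n$, where $Y_n$ is drawn from $\kappa_n(Z_{n,p},\cdot)$. Then $\Lambda_n(T,p)$ is the law of $(Z_n',Y)$, which tends to $Q$.
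\end{proof}

\subsection{Stratifications}

\begin{definition}
A \emph{stratification} $\cD$ is a partition of $\Theta$ into countably many $\sigma$-compact sets, called \emph{strata}. We write $\cD(p)$ for the stratum containing $p$. The set $\Tan_\cD(p)$ of \emph{tangent directions} consists of all limits of $(\theta_i-p)/|\theta_i-p|$ with $\theta_i\in\cD(p)\setminus\{p\}$ and $\theta_i\to p$.
\end{definition}

No smoothness is required of the strata. The common refinement of two stratifications is a stratification, and refining can only remove tangent directions. The set $\Tan_\cD(p)$ is empty exactly when $p$ is isolated in its stratum. For $h\ne0$,
\begin{equation}\label{eq:tan}
h/|h|\in\Tan_\cD(p)\iff \sqrt{n_i}(\theta_i-p)\to h\ \text{ for some $(n_i)$ and some }\theta_i\in\cD(p).
\end{equation}
For the forward implication, take $n_i=\lceil |h|^2/|\theta_i-p|^2\rceil$ and pass to a subsequence. The reverse implication is immediate.

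A \emph{portion} of a set $F$ is a nonempty relatively open subset of $F$. A property of sets is \emph{hereditary} if it passes to subsets. The following lemma turns statements about stratifications into statements about closed sets.

\begin{lemma}\label{lem:portion}
For a hereditary property of subsets of $\Theta$, the following statements are equivalent:
\begin{enumerate}
\item There is a stratification all of whose strata have the property.
\item Every nonempty relatively closed subset of $\Theta$ has a portion with the property.
\end{enumerate}
\end{lemma}

A field with values in a separable metric space is \emph{of Baire class one} if the preimage of every open set is an $F_\sigma$ set. For real-valued fields, this is the same as being a pointwise limit of continuous functions \cite[\S24.B]{Kechris}. The class is closed under forming finite tuples and under composition with continuous maps.

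\begin{lemma}\label{lem:baire}
Let $f$ be a field with values in a separable metric space $(Y,\rho)$.
\begin{enumerate}
\item $f$ is of Baire class one if and only if, for every $\eps>0$, there is a stratification with $\diam f(D)\le\eps$ for each stratum $D$.
\item Suppose $f$ is the pointwise limit of continuous fields $f_n$. For every $\eps>0$, there is a stratification such that, for each stratum $D$ and all $n$ beyond some $N_D$,
\[
\rho\bigl(f_n(\theta),f(\theta')\bigr)\le\eps\qquad\text{for all }\theta,\theta'\in D.
\]
In particular, $f$ is of Baire class one.
\end{enumerate}
\end{lemma}

By \eqref{eq:cont}, every limit field and every joint limit field is of Baire class one. Applying this to $\hat\theta$, we see that $\theta\mapsto I_\theta$ is of Baire class one.

\begin{lemma}\label{lem:scattered}
For $S\subseteq\Theta$, the following statements are equivalent:
\begin{enumerate}
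\item $S$ is scattered.
\item There is a stratification in which each stratum is a singleton or is disjoint from $S$.
\item There is a stratification in which each point of $S$ is isolated in its stratum.
\end{enumerate}
\end{lemma}

These three lemmas are forms of classical facts. Proofs are given in Appendix~\ref{app}.

\section{Prior work}\label{sec:prior}

Hodges' estimator, first reported in \cite{LeCam53}, replaces $\hat\theta_n$ by a fixed point whenever the two are within $n^{-1/4}$. Replacing the point by coordinate subspaces yields estimators with the ``oracle property'' of \cite{FanLi01}; see \cite{WuZhou}. As far as we know, the positive results in this area have all been explicit constructions of this kind.

In the negative direction, the theorem of Le Cam \cite{LeCam53} and Bahadur \cite{Bahadur64} extends to limits that need not be normal. Its history is discussed in \cite{vdV97,Vovk09}.

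\begin{theorem}[{\cite[Thm.~8.9]{vdV98}}]\label{thm:ae}
Consider i.i.d.\ samples from a model that is everywhere differentiable in quadratic mean with nonsingular information. If an estimator has limit field $L$, then for Lebesgue almost every $\theta$, the law $L_\theta$ is the convolution of $\cN(0,I_\theta^{-1})$ with a probability measure.
\end{theorem}

Category has also been used to measure the exceptional set \cite{vdV97,Pfanzagl03}. For normal limits and a scalar parameter, the strongest result we know is due to Vovk. His regularity assumption is a locally uniform lower bound on two-point testing errors, which follows from uniform local asymptotic normality.

\begin{theorem}[{\cite[Cor.~2]{Vovk09}}]\label{thm:vovk}
Let $\Theta$ be an open interval and suppose that Assumption~1 of \cite{Vovk09} holds. If an estimator has asymptotic variance $v$, then $v(\theta)<1/I_\theta$ for at most countably many $\theta$.
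\end{theorem}

Le Cam's example of an uncountable set of superefficiency does not conflict with this theorem, as it concerns the probability of one fixed interval along a sparse sequence of sample sizes \cite[\S3.3]{Vovk09}. Our lower bounds, like Vovk's, use the two-point argument of Bahadur \cite{Bahadur60,Bahadur64}.

Topological characterizations are familiar at the coarser level of consistency. Le Cam and Schwartz \cite{LS60} characterized the consistently estimable functions, and Dembo and Peres \cite{DP94} related consistent testing to the separation of hypotheses by $F_\sigma$ sets. From the latter work we borrow the idea of exhausting disjoint $F_\sigma$ sets so slowly that the pieces in use can be told apart. The new difficulty is that limit laws are sensitive to errors of order $n^{-1/2}$. An estimator tailored to one point typically misbehaves at that distance from it, and a fixed parameter may be that close to one of the tailored points for infinitely many $n$.

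\section{From local estimators to a global one}\label{sec:glue}

Suppose that for each $p\in\Theta$ we have an estimator $T^p$ that performs well on the part of the stratum of $p$ within distance $O(n^{-1/2})$ of $p$. We would like to let the data choose $p$. The choice must be suitable for the true parameter. It must also be asymptotically independent of the data, since otherwise it would distort the limit law.

The next lemma provides such a choice. The number $g_n(p,\theta)$ should be read as the error made by using $T^p$ when $\theta$ is true. Independence is obtained by discretizing $\hat\theta_n$, as in Le Cam's one-step construction \cite[\S5.7]{vdV98}, here on shifted grids (cf.\ \cite{HM85}) of many sizes at once.

\begin{lemma}\label{lem:anchor}
Let $g_n:\Theta\times\Theta\to[0,\infty)$ be arbitrary functions. Suppose that for every $\eps>0$ there is a stratification $\cD$ such that, for all $p\in\Theta$ and $R<\infty$,
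\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\ \sup\bigl\{g_n(p,\theta):\theta\in\cD(p),\ \sqrt n|\theta-p|\le R\bigr\}\le\eps.
\end{equation}
Let $U=(U_1,U_2,\dots)$ be independent and uniform on $[0,1)^d$, and independent of the observation. Then there are measurable maps $(x,u)\mapsto p_n(x,u)$, for $x\in\R^d$, each with countable range in $\Theta$, such that for every $\theta\in\Theta$,
\begin{enumerate}
\item $g_n\bigl(p_n(\theta,U),\theta\bigr)\to0$ almost surely, and
\item under $P_{n,\theta}$, the probability that $p_n(\hat\theta_n,U)\ne p_n(\theta,U)$ tends to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD_j$ satisfy \eqref{eq:hyp} with $\eps=1/j$. Refinement preserves \eqref{eq:hyp}, so we may assume that $\cD_{j+1}$ refines $\cD_j$. Put $R_k=2^k\sqrt d$. For each $p$ and $k$, choose $N_k(p)$ so large that
\begin{equation}\label{eq:ready}
g_n(p,\theta)\le 2/j\quad\text{whenever } n\ge N_k(p),\ j\le k,\ \theta\in\cD_j(p),\ \sqrt n|\theta-p|\le R_k.
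\end{equation}
For each $k$, cover $\Theta$ by nonempty compact sets $K_{k,1},K_{k,2},\dots$, each contained in a stratum of $\cD_k$. Let $s_m>0$ be the least distance between two disjoint sets among the $K_{k,i}$ with $k,i\le m$, and let $s_m=1$ if no two are disjoint. Let $m_n$ be the largest $m\le n$ with $R_m/\sqrt n<s_m$, or $0$ if there is none. Then $m_n\to\infty$. For $1\le k\le m_n$, define
\[
E_{k,n}=\{p\in K_{k,1}\cup\dots\cup K_{k,m_n}: N_k(p)\le n\}.
\]
For fixed $\theta$ and $j$, we have $\theta\in E_{j,n}$ for all large $n$.

We claim that, for $j\le k\le m_n$,
\begin{equation}\label{eq:key}
\theta\in E_{j,n},\quad p\in E_{k,n},\quad \sqrt n|\theta-p|\le R_k\quad\Longrightarrow\quad g_n(p,\theta)\le2/j.
\end{equation}
Indeed, $\theta\in K_{j,i}$ and $p\in K_{k,i'}$ for some $i,i'\le m_n$. These two sets intersect, because $|\theta-p|<s_{m_n}$. Each lies in a stratum of $\cD_j$, since $\cD_k$ refines $\cD_j$, and so they lie in the same one. Thus $\theta\in\cD_j(p)$, and \eqref{eq:ready} gives the claim.

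We now define $p_n$. The \emph{cells of level $k$} are the open cubes
\[
\frac{2^k}{\sqrt n}\bigl(z+U_k+(0,1)^d\bigr),\qquad z\in\mathbb Z^d,
\]
which have diameter $R_k/\sqrt n$. Fix an enumerated countable dense subset $E'_{k,n}$ of $E_{k,n}$. A cell meets $E_{k,n}$ if and only if it meets $E'_{k,n}$. Given $x$, let $k\le m_n$ be the largest level at which $x$ lies in a cell meeting $E'_{k,n}$, and let $p_n(x,U)$ be the first point of $E'_{k,n}$ in that cell. If there is no such level, let $p_n(x,U)$ be a fixed point of $\Theta$. This map is measurable and has countable range.

Fix $\theta$. Almost surely, $\theta$ lies in a cell of every level, for every $n$. Fix $j$ and let $n$ be so large that $\theta\in E_{j,n}$. The cell of level $j$ containing $\theta$ meets $E_{j,n}$, so the level chosen at $x=\theta$ is some $k\ge j$. By \eqref{eq:key}, $g_n(p_n(\theta,U),\theta)\le2/j$. As $j$ is arbitrary, (1) follows.

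For the same $j$ and $n$, we have $p_n(x,U)=p_n(\theta,U)$ whenever $x$ and $\theta$ share a cell at each level from $j$ to $m_n$. Summing over coordinates, the probability that they fail to share a cell of level $k$ is at most $2^{-k}\sqrt{dn}\,|x-\theta|$. Since $U$ is independent of $\hat\theta_n$, the probability in (2) is at most
\[
P_{n,\theta}\bigl(|Z_{n,\theta}|>M\bigr)+2^{1-j}\sqrt d\,M
\]
for every $M$. Letting $n\to\infty$, then $j\to\infty$, and then $M\to\infty$ proves (2).
\end{proof}

\begin{theorem}\label{thm:glue}
Let $\ell_n$ stand for either $\Lambda_n$ or $\lambda_n$, and let $F$ be a field of laws on the corresponding space. The following statements are equivalent:
\begin{enumerate}
\item There is an estimator $T$ with $\ell_n(T,\theta)\to F_\theta$ for every $\theta$.
\item There is a family $(T^p)_{p\in\Theta}$ of estimators such that the functions
$g_n(p,\theta)=\rho\bigl(\ell_n(T^p,\theta),F_\theta\bigr)$
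satisfy the hypothesis of Lemma~\ref{lem:anchor}.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Take $T^p=T$ and apply Lemma~\ref{lem:baire}(2).

$(2\Rightarrow1)$ Let all the $T^p$ use the same auxiliary uniform variable, independent of $U$. Define $T_n$ to be $T_n^p$ with $p=p_n(\hat\theta_n,U)$. This is measurable because $p_n$ has countable range, and the two sources of randomness can be coded by one uniform variable. Fix $\theta$ and put $q_n=p_n(\theta,U)$. By Lemma~\ref{lem:anchor}(2), $T_n=T_n^{q_n}$ outside an event of probability $\delta_n\to0$. Since $q_n$ depends only on $U$, conditioning on $U$ and using the convexity of $\rho$ gives
\[
\rho\bigl(\ell_n(T,\theta),F_\theta\bigr)\le 2\delta_n+\mathbb E\,g_n(q_n,\theta).
\]
The last term tends to zero by Lemma~\ref{lem:anchor}(1) and bounded convergence.
\end{proof}

Note that the family $(T^p)$ need not depend measurably on $p$.

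\section{Joint limit fields}\label{sec:joint}

We can now say which assignments of rules come from a single estimator. Apart from a topological condition, the requirement is that each rule be nearly equivariant along the rays tangent to its stratum.

\begin{theorem}\label{thm:joint}
For each $\theta\in\Theta$, let $Q_\theta$ be a rule at $\theta$. The following statements are equivalent:
\begin{enumerate}
\item $Q$ is the joint limit field of an estimator.
\item $Q$ is of Baire class one and, for every $\eps>0$, there is a stratification $\cD$ such that
\begin{equation}\label{eq:ray}
\rho\bigl(Q_p^{te},Q_p\bigr)\le\eps\qquad\text{for all }p\in\Theta,\ e\in\Tan_\cD(p),\ t>0.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Let $T$ have joint limit field $Q$. Apply Lemma~\ref{lem:baire}(2) to $\Lambda_n(T,\cdot)$. It shows that $Q$ is of Baire class one, and it provides a stratification $\cD$ for the given $\eps$. For $p$, $e$, $t$ as in \eqref{eq:ray}, use \eqref{eq:tan} to find $\theta_i\in\cD(p)$ with $\sqrt{n_i}(\theta_i-p)\to te$. Then $\Lambda_{n_i}(T,\theta_i)$ is eventually within $\eps$ of $Q_p$, and it tends to $Q_p^{te}$ by Lemma~\ref{lem:local}(1).

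$(2\Rightarrow1)$ By Lemma~\ref{lem:local}(2), there are estimators $T^p$ with $\Lambda_n(T^p,p)\to Q_p$. Given $\eps$, take a stratification $\cD$ that satisfies \eqref{eq:ray} and on whose strata $Q$ varies by at most $\eps$. Suppose that $\theta_i\in\cD(p)$ and $\sqrt{n_i}|\theta_i-p|\le R$. Along a subsequence, $\sqrt{n_i}(\theta_i-p)$ tends to some $h$, which by \eqref{eq:tan} is zero or a positive multiple of a tangent direction. By Lemma~\ref{lem:local}(1), along this subsequence,
\[
\limsup_i\rho\bigl(\Lambda_{n_i}(T^p,\theta_i),Q_{\theta_i}\bigr)\le\rho(Q_p^h,Q_p)+\eps\le2\eps.
\]
Hence \eqref{eq:hyp} holds with $2\eps$ in place of $\eps$, and Theorem~\ref{thm:glue} applies.
\end{proof}

In an i.i.d.\ model, an estimator that is asymptotically linear at every $\theta$ has centered normal joint limits. Every centered normal rule at $\theta$ is the law of
\begin{equation}\label{eq:lin}
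\bigl(Z,\ A_\theta Z+\Gamma_\theta^{1/2}Z'\bigr),\qquad Z\sim\cN(0,I_\theta^{-1}),\quad Z'\sim\cN(0,\Id)\ \text{independent},
\end{equation}
for a unique matrix $A_\theta$ and a unique $\Gamma_\theta\succeq0$. For such rules one stratification suffices.

\begin{corollary}\label{cor:lin}
The rules \eqref{eq:lin} form the joint limit field of an estimator if and only if $A$ and $\Gamma$ are of Baire class one and there is a stratification $\cD$ with $A_pe=e$ for all $p$ and all $e\in\Tan_\cD(p)$.
\end{corollary}
\begin{proof}
The correspondence between $(I_\theta,A_\theta,\Gamma_\theta)$ and the law \eqref{eq:lin} is continuous in both directions, and $I$ is of Baire class one. So the field of rules is of Baire class one exactly when $A$ and $\Gamma$ are. The law $Q_p^{te}$ is the translate of $Q_p$ by $(0,t(A_pe-e))$. Therefore $\sup_t\rho(Q_p^{te},Q_p)$ is $0$ if $A_pe=e$ and is $2$ otherwise. Now apply Theorem~\ref{thm:joint}.
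\end{proof}

If $Q_\theta$ is equivariant, then the estimator is regular at $\theta$ by Lemma~\ref{lem:local}, and H\'ajek's convolution theorem \cite{Hajek70} applies there. The next result shows that, under joint convergence, the null set of Theorem~\ref{thm:ae} is countable when $d=1$.

\begin{corollary}
Let $d=1$. A set $S\subseteq\Theta$ is the set of points at which the joint limit field of some estimator fails to be equivariant if and only if $S$ is countable.
\end{corollary}
\begin{proof}
Let $Q$ be a joint limit field and let $\cD_j$ satisfy \eqref{eq:ray} with $\eps=1/j$. If $\rho(Q_p^h,Q_p)>1/j$, then $p$ is isolated in $\cD_j(p)$ from the side on which $h$ lies. A subset of $\R$ has only countably many points that are isolated from one side. As there are countably many strata in all, $S$ is countable.

Conversely, let $S=\{s_1,s_2,\dots\}$. Let $Q_\theta$ be the law of $(Z,Z+2^{-i}\sin Z)$ if $\theta=s_i$ and of $(Z,Z)$ otherwise, where $Z\sim\cN(0,1/I_\theta)$. At $s_i$, the law $Q^h_{s_i}$ is that of $(Z,Z+2^{-i}\sin(Z+h))$. This rule is not equivariant, but $\rho(Q_{s_i}^h,Q_{s_i})\le2^{1-i}$ for all $h$. Given $\eps$, take a stratification on whose strata the joint limit field of $\hat\theta$ varies by at most $\eps/3$, and split off as singletons the finitely many $s_i$ with $2^{-i}>\eps/3$. The result satisfies \eqref{eq:ray}, and $Q$ varies by at most $\eps$ on each stratum. Theorem~\ref{thm:joint} applies.
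\end{proof}

\section{Limit fields and Bayes risk}\label{sec:bayes}

If only the law of $\sqrt n(T_n-\theta)$ is required to converge, the estimator may imitate different rules at different sample sizes. It then matters which points of a stratum are visible at the same scale.

\begin{definition}
Let $(\cD_j)_{j\ge1}$ be stratifications. A \emph{tangent configuration} at $p$ is a finite list $(h_1,j_1),\dots,(h_m,j_m)$, with repetitions allowed, for which there are a single sequence $(n_i)$ and points $\theta_{l,i}\in\cD_{j_l}(p)$ such that $\sqrt{n_i}(\theta_{l,i}-p)\to h_l$ for each $l\le m$.
\end{definition}

Consider the Gaussian shift experiment at $p$ with parameter restricted to $h_1,\dots,h_m$, and let the loss of the estimate $y$ in state $l$ be $f_l(y-h_l)$, where $f_l\in\BL$. The least Bayes risk under a prior $\pi$ on $\{1,\dots,m\}$ is
\[
B_p(\pi,h,f)=\inf_Q\sum_{l=1}^m\pi_l\int f_l\dd\bar Q^{h_l},
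\]
where $Q$ ranges over the rules at $p$. Minimizing over $y$ for each observation shows that this equals $\mathbb E\inf_y\sum_l\pi_lf_l(y-h_l)w_{h_l}(Z)$ with $Z\sim\cN(0,I_p^{-1})$.

\begin{definition}
A law $\mu$ on $\R^d$ \emph{respects the Bayes bounds} for the list $(h_l,j_l)_{l\le m}$ at $p$ if
\[
B_p(\pi,h,f)\le\sum_{l=1}^m\pi_l\Bigl(\int f_l\dd\mu+\frac1{j_l}\Bigr)
\]
for every prior $\pi$ and all $f_1,\dots,f_m\in\BL$.
\end{definition}

The next lemma is a variant of Le Cam's randomization criterion \cite{LeCam64}. We separate a finite-dimensional risk set from an orthant and then pass to a limit, as in proofs of complete class theorems \cite[\S2.10]{Ferguson}; see also \cite{DR}, where the limit is taken by saturation.

\begin{lemma}\label{lem:sep}
Let $H_1,H_2,\dots$ be subsets of $\R^d$, each containing $0$. Suppose that $\mu$ respects the Bayes bounds at $p$ for every finite list with $h_l\in H_{j_l}$. Then there is a rule $Q$ at $p$ such that $\rho(\bar Q^h,\mu)\le1/j$ for all $j$ and all $h\in H_j$.
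\end{lemma}
\begin{proof}
Choose countable dense sets $H_j'\subseteq H_j$ containing $0$. Choose a countable set $\BL'\subseteq\BL$ that is dense for locally uniform convergence and contains the functions $c_R(y)=\min\{1,(|y|-R)^+\}$ for $R=1,2,\dots$. The supremum defining $\rho$ may be taken over $\BL'$. Enumerate as $(h_l,j_l,f_l)_{l\ge1}$ all triples $(h,j,f)$ with $h\in H_j'$ and $f\in\BL'$, and put
\[
r_l(Q)=\int f_l\dd\bar Q^{h_l},\qquad b_l=\int f_l\dd\mu+\frac1{j_l}.
\]
Fix $m$. The risk set $\{(r_1(Q),\dots,r_m(Q)):Q\text{ is a rule at }p\}$ is convex. Suppose it is disjoint from the orthant $\{x\in\R^m:x_l<b_l+1/m\text{ for all }l\}$. Then some $\pi\ne0$ satisfies $\pi\tr x\le\pi\tr r$ for all $x$ in the orthant and all $r$ in the risk set. The orthant is unbounded below in each coordinate, so $\pi\ge0$, and we may normalize $\pi$ to be a prior. This gives $B_p(\pi,h,f)\ge\sum_l\pi_lb_l+1/m$, contrary to hypothesis. Hence there is a rule $Q_m$ with $r_l(Q_m)<b_l+1/m$ for all $l\le m$.

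The triples $(0,j,c_R)$ show that $\limsup_m\bar Q_m\{|y|\ge R+1\}\le\mu\{|y|>R\}$. The first marginals are fixed, so $(Q_m)$ is tight. Any limit point $Q$ is a rule at $p$ with $r_l(Q)\le b_l$ for all $l$. Thus $\rho(\bar Q^h,\mu)\le1/j$ for $h\in H_j'$, and continuity in $h$ extends this to $H_j$.
\end{proof}

\begin{theorem}\label{thm:marg}
Let $L$ be a field of laws on $\R^d$. The following statements are equivalent:
\begin{enumerate}
\item $L$ is the limit field of an estimator.
\item $L$ is of Baire class one, and there are stratifications $(\cD_j)$ such that, for every $p$ and every tangent configuration $(h_l,j_l)_{l\le m}$ at $p$, some rule $Q$ at $p$ satisfies $\bar Q=L_p$ and $\rho(\bar Q^{h_l},L_p)\le1/j_l$ for all $l$.
\item $L$ is of Baire class one, and there are stratifications $(\cD_j)$ such that, for every $p$, the law $L_p$ respects the Bayes bounds for every tangent configuration at $p$.
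\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Let $T$ have limit field $L$. Apply Lemma~\ref{lem:baire}(2) to $\lambda_n(T,\cdot)$ with $\eps=1/j$ to obtain $\cD_j$. Consider a tangent configuration at $p$, realized by $(n_i)$ and $(\theta_{l,i})$. Both marginals of $\Lambda_{n_i}(T,p)$ converge, so along a subsequence these laws tend to a rule $Q$ with $\bar Q=L_p$. Along that subsequence, $\lambda_{n_i}(T,\theta_{l,i})$ tends to $\bar Q^{h_l}$ by Lemma~\ref{lem:local}(1), and it is eventually within $1/j_l$ of $L_p$.

$(2\Rightarrow3)$ Use the rule $Q$ to bound the infimum defining $B_p$.

$(3\Rightarrow1)$ Fix $p$. For an estimator $S$ and positive integers $j,R$, let
\[
\Delta_{n,j,R}(S)=\sup\Bigl\{\bigl(\rho(\lambda_n(S,\theta),L_p)-1/j\bigr)^+:\theta\in\cD_j(p),\ \sqrt n|\theta-p|\le R\Bigr\},
\]
and let $\Psi_n(S)=\sum_{j,R}2^{-j-R}\Delta_{n,j,R}(S)$. This quantity depends only on $S_n$. We claim that $\psi_n=\inf_S\Psi_n(S)$ tends to zero.

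It suffices to show that every subsequence has a further subsequence $(n_i)$ with $\psi_{n_i}\to0$. The functions $x\mapsto\dist\bigl(x,\sqrt n(\cD_j(p)-p)\bigr)$ are $1$-Lipschitz and vanish at $0$. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may choose $(n_i)$ so that they converge locally uniformly for every $j$. Let $H_j$ be the zero set of the $j$th limit. It contains $0$ and has two further properties. First, each $h\in H_j$ is the limit of $\sqrt{n_i}(\theta_i-p)$ for some $\theta_i\in\cD_j(p)$. Second, for any $\theta_i\in\cD_j(p)$, every cluster point of $\sqrt{n_i}(\theta_i-p)$ lies in $H_j$.

By the first property, every finite list with $h_l\in H_{j_l}$ is a tangent configuration. Lemma~\ref{lem:sep} gives a rule $Q$ with $\rho(\bar Q^h,L_p)\le1/j$ for all $j$ and $h\in H_j$. By Lemma~\ref{lem:local}(2), there is an estimator $S$ with $\Lambda_n(S,p)\to Q$. Suppose that $\Delta_{n_i,j,R}(S)$ does not tend to zero for some $j,R$. Then, along a subsequence, there are $\eta>0$ and $\theta_i\in\cD_j(p)$ such that $\rho(\lambda_{n_i}(S,\theta_i),L_p)>1/j+\eta$ and $\sqrt{n_i}(\theta_i-p)$ converges to some $h$. By the second property, $h\in H_j$. By Lemma~\ref{lem:local}(1), $\lambda_{n_i}(S,\theta_i)\to\bar Q^h$, which is a contradiction. Since each $\Delta_{n,j,R}$ is at most $2$, we get $\Psi_{n_i}(S)\to0$, proving the claim.

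For each $n$, choose $T_n^p$ with $\Psi_n(T^p)\le\psi_n+1/n$. Then $\Delta_{n,j,R}(T^p)\to0$ for all $j$ and $R$. Now refine $\cD_j$ so that $L$ varies by at most $1/j$ on each stratum. For the refined stratification, the functions $g_n(p,\theta)=\rho(\lambda_n(T^p,\theta),L_\theta)$ satisfy \eqref{eq:hyp} with $\eps=2/j$. Theorem~\ref{thm:glue} gives (1).
\end{proof}

\section{Applications to asymptotically normal estimators}\label{sec:cov}

For normal limits, the condition in Theorem~\ref{thm:marg} can be made explicit. Let $V\subseteq\R^d$ be a subspace and let the columns of $C$ be a basis of $V$. The information bound for the submodel through $\theta$ with directions $V$ is
\[
J_\theta(V)=C(C\tr I_\theta C)^{-1}C\tr,\qquad J_\theta(\{0\})=0.
\]
Writing $J=J_\theta(V)$, we have $JI_\theta J=J$ and $JI_\theta e=e$ for $e\in V$. For $V\neq\{0\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:J}
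a\tr Ja=\max_{e\in V\setminus\{0\}}\frac{(a\tr e)^2}{e\tr I_\theta e}.
\end{equation}
In particular, $J_\theta(V)\preceq J_\theta(\R^d)=I_\theta^{-1}$.

\begin{lemma}\label{lem:bahadur}
Let $\Sigma\succeq0$ and let $e$ be a unit vector. Suppose that for every $t>0$ there is a rule $Q$ at $p$ with $\bar Q=\cN(0,\Sigma)$ and $\rho(\bar Q^{te},\cN(0,\Sigma))\le1/4$. Then $\Sigma\succeq J_p(\R e)$.
\end{lemma}
\begin{proof}
Choose $M$ such that $\cN(0,\Sigma)$ gives mass at least $3/4$ to $\{|y|\le M-1\}$. Testing against the function $\min\{1,(M-|y|)^+\}$ shows that $\bar Q^{te}\{|y|\le M\}\ge1/2$. Thus, in the Gaussian shift experiment, the test that rejects $h=0$ when $|Y-te|\le M$ has power at least $1/2$ at $h=te$. By the Neyman--Pearson lemma, its size is at least $\Phi(-t\sigma)$, where $\sigma^2=e\tr I_pe$ and $\Phi$ is the standard normal distribution function.

Let $a\tr e>0$ and $s^2=a\tr\Sigma a$. Under $h=0$ we have $a\tr Y\sim\cN(0,s^2)$, and rejection implies $a\tr Y\ge t\,a\tr e-M|a|$. The lower bound on the size therefore gives $t\,a\tr e-M|a|\le t\sigma s$, also when $s=0$. Letting $t\to\infty$ yields $(a\tr e)^2\le\sigma^2\,a\tr\Sigma a$. By symmetry this holds for every $a$, and \eqref{eq:J} completes the proof.
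\end{proof}

\begin{lemma}\label{lem:alg}
Suppose $0\preceq\Sigma\preceq I_p^{-1}$, and let $W=\{e:\Sigma I_pe=e\}$. Then $\Sigma\succeq J_p(W)$. Moreover, $\Sigma\succeq J_p(\R e)$ if and only if $e\in W$.
\end{lemma}
\begin{proof}
For $e\in W$ and any $a$, the Cauchy--Schwarz inequality gives
\[
(a\tr e)^2=(a\tr\Sigma I_pe)^2\le(a\tr\Sigma a)(e\tr I_p\Sigma I_pe)=(a\tr\Sigma a)(e\tr I_pe).
\]
By \eqref{eq:J}, $\Sigma\succeq J_p(W)\succeq J_p(\R e)$. Conversely, suppose $\Sigma\succeq J_p(\R e)$ and put $a=I_pe$. Then $a\tr\Sigma a\ge e\tr I_pe=a\tr I_p^{-1}a$. Since $I_p^{-1}-\Sigma\succeq0$, it follows that $(I_p^{-1}-\Sigma)a=0$, i.e., $e\in W$.
\end{proof}

\begin{theorem}\label{thm:cov}
Let $\Sigma$ be a field of positive semidefinite matrices, and consider the following statements:
\begin{enumerate}
\item $\Sigma$ is of Baire class one and, for some stratification $\cD$, we have $\Sigma_p\succeq J_p(\spn\Tan_\cD(p))$ for all $p$.
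\item $\Sigma$ is the asymptotic covariance of an estimator.
\item $\Sigma$ is of Baire class one and, for some stratification $\cD$, we have $\Sigma_p\succeq J_p(\R e)$ for all $p$ and all $e\in\Tan_\cD(p)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If at each $\theta$ either $\Sigma_\theta\preceq I_\theta^{-1}$ or $\Sigma_\theta\succeq I_\theta^{-1}$, then the three statements are equivalent.
\end{theorem}
\begin{proof}
The field $\Sigma$ is of Baire class one exactly when $\theta\mapsto\cN(0,\Sigma_\theta)$ is.

$(1\Rightarrow2)$ Take $\cD_j=\cD$ for all $j$. Fix $p$, and put $V=\spn\Tan_\cD(p)$ and $J=J_p(V)$. By \eqref{eq:tan}, the vectors of every tangent configuration at $p$ lie in $V$. Let $Q$ be the rule \eqref{eq:lin} with $A_p=JI_p$ and $\Gamma_p=\Sigma_p-J$. Then $A_pI_p^{-1}A_p\tr=J$ and $A_ph=h$ on $V$, so $\bar Q^h=\cN(0,\Sigma_p)$ for all $h\in V$. Theorem~\ref{thm:marg} applies.

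$(2\Rightarrow3)$ Let $(\cD_j)$ be as in Theorem~\ref{thm:marg}(2) and take $\cD=\cD_4$. If $e\in\Tan_\cD(p)$, then by \eqref{eq:tan} the single pair $(te,4)$ is a tangent configuration for every $t>0$. Apply Lemma~\ref{lem:bahadur}.

Finally, assume (3) and the comparability hypothesis. If $\Sigma_p\succeq I_p^{-1}$, then the inequality in (1) holds at $p$ automatically. If $\Sigma_p\preceq I_p^{-1}$, then Lemma~\ref{lem:alg} shows that $\Tan_\cD(p)$ lies in a subspace $W$ with $\Sigma_p\succeq J_p(W)$. Hence (1) holds.
\end{proof}

Le Cam called an estimator superefficient only if it is nowhere asymptotically worse than maximum likelihood \cite[\S2]{Vovk09}. For such estimators, Theorem~\ref{thm:cov} and Lemma~\ref{lem:alg} give the following.

\begin{corollary}\label{cor:lecam}
Suppose $0\preceq\Sigma_\theta\preceq I_\theta^{-1}$ for all $\theta$. Then $\Sigma$ is the asymptotic covariance of an estimator if and only if it is of Baire class one and there is a stratification $\cD$ with $\Sigma_pI_pe=e$ for all $p$ and all $e\in\Tan_\cD(p)$.
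\end{corollary}

The next consequence needs no comparability.

\begin{corollary}
If $\Sigma$ is the asymptotic covariance of an estimator, then $\Sigma_\theta\succeq I_\theta^{-1}$ on a dense open subset of $\Theta$.
\end{corollary}
\begin{proof}
Let $\cD$ be as in Theorem~\ref{thm:cov}(3). By the Baire category theorem, the interiors of the strata have dense union. At an interior point every direction is tangent, and \eqref{eq:J} gives the bound.
\end{proof}

We close this section with the answer to the question about scalar variances.

\begin{theorem}\label{thm:scalar}
Let $d=1$. For $v:\Theta\to[0,\infty)$, the following statements are equivalent:
\begin{enumerate}
\item There is an estimator $T$ such that $\sqrt n(T_n-\theta)$ converges in law to $\cN(0,v(\theta))$ under $P_{n,\theta}$ for every $\theta$.
\item $v$ is of Baire class one and the set $S=\{\theta:v(\theta)<1/I_\theta\}$ is scattered.
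\end{enumerate}
Moreover, every scattered subset of $\Theta$ arises as $S$, with $v=0$ on $S$ and $v=1/I$ elsewhere.
\end{theorem}
\begin{proof}
Real numbers are always comparable, so the three statements of Theorem~\ref{thm:cov} are equivalent. As $J_p(\R)=1/I_p$, the inequality in its third statement says that every point of $S$ is isolated in its stratum. By Lemma~\ref{lem:scattered}, such a stratification exists if and only if $S$ is scattered. For the last assertion, Lemma~\ref{lem:scattered}(2) shows that the indicator of a scattered set is of Baire class one, and hence so is the stated $v$.
\end{proof}

\section{Some examples}\label{sec:examples}

Throughout this section the observations are i.i.d.\ $\cN(\theta,\Id)$ with $\Theta=\R^d$, so that $\hat\theta_n$ is the sample mean and $I_\theta=\Id$.

\begin{example}
Let $d=1$. Put $\tau(a/b)=1/b$ for a fraction in lowest terms with $b\ge1$, and put $\tau=0$ at the irrationals. Both $1-\tau$ and $1+\tau$ are of Baire class one and equal the information bound off a countable set, so neither is excluded by Theorems~\ref{thm:ae} and~\ref{thm:vovk}. By Theorem~\ref{thm:scalar}, $1+\tau$ is an asymptotic variance and $1-\tau$ is not. On the other hand, the midpoints of the bounded gaps of a Cantor set of positive measure form a scattered set. A set of superefficiency can therefore have closure of positive measure.
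\end{example}

\begin{example}
Let $d\ge3$. In every local experiment, the James--Stein rule $Y=(1-(d-2)/|Z|^2)Z$ dominates $Y=Z$ under squared error. Consider the field $Q$ that uses the former rule on a set $S$ and the latter elsewhere. For $p\in S$ and any unit vector $e$, the law $Q_p^{te}$ tends to the law of $(Z,Z)$ as $t\to\infty$. The distance between that law and $Q_p$ is a constant $c>0$. So \eqref{eq:ray} with $\eps<c$ forces each point of $S$ to be isolated in its stratum. Conversely, a stratification as in Lemma~\ref{lem:scattered}(2) satisfies \eqref{eq:ray} for every $\eps$, and $Q$ is constant on its strata. Hence $Q$ is a joint limit field if and only if $S$ is scattered.
\end{example}

\begin{example}
Let $d=2$ and let $G$ be the graph of a function $g:\R\to\R$. Suppose first that $g$ is everywhere differentiable. Let $\Sigma_\theta$ be the orthogonal projection onto the tangent line for $\theta\in G$, and let $\Sigma_\theta=\Id$ elsewhere. Derivatives are of Baire class one, so Corollary~\ref{cor:lecam} applies with the strata $G$ and $\R^2\setminus G$. Thus $\Sigma$ is an asymptotic covariance, even if $g'$ is discontinuous.

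Suppose instead that $g$ is convex with a dense set of corners. In any stratification, some portion of $G$ lies in one stratum, and this portion contains a corner $p$. The tangent directions at $p$ span the plane. By Corollary~\ref{cor:lecam}, every asymptotic covariance with $\Sigma\preceq\Id$ everywhere equals $\Id$ at some point of $G$.
\end{example}

The last example shows that the first statement of Theorem~\ref{thm:cov} is not necessary without comparability, and that convergence in law allows more than asymptotic linearity does.

\begin{example}\label{ex:cantor}
Let $d=2$ and $r_k=3^{-k^2}$, and let $u_k$ be the first coordinate vector for odd $k$ and the second for even $k$. Define the compact set
\[
K=\Bigl\{\sum_{k\ge1}a_kr_ku_k: a_k\in\{0,1\}\Bigr\},
\]
and put $\Sigma_\theta=\bigl(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\bigr)^{-1}$ on $K$ and $\Sigma_\theta=\Id$ elsewhere. On $K$, the eigenvalues of $\Sigma_\theta$ are $2/3$ and $2$. Also $u_k\tr\Sigma_\theta^{-1}u_k=1$, and so $\Sigma_\theta\succeq u_ku_k\tr=J_\theta(\R u_k)$.

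Take $\cD_j=\{K,\R^2\setminus K\}$ for all $j$. Two points of $K$ whose digits first differ at index $k$ have difference $\pm r_ku_k+o(r_k)$. Because $r_{k+1}/r_k\to0$, the nonzero vectors of a tangent configuration at $p\in K$ arise from a common index for all large $i$. They therefore lie on one coordinate axis. Taking $V$ to be that axis, the rule in the proof of Theorem~\ref{thm:cov} verifies Theorem~\ref{thm:marg}(2). Off $K$, the rule $Y=Z$ does so. Thus $\Sigma$ is an asymptotic covariance.

In any stratification, however, some portion of $K$ lies in one stratum, and at its points the tangent directions span the plane. Since $\Sigma_\theta\not\succeq\Id$ there, statement (1) of Theorem~\ref{thm:cov} fails. By Corollary~\ref{cor:lin}, an estimator with normal joint limits has $A_\theta=\Id$ at some point of $K$, and so it cannot have covariance $\Sigma$.
\end{example}

\section{Miscellaneous remarks}\label{sec:remarks}

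\begin{enumerate}[label=(\roman*),wide]
\item When $d\ge2$ and $\Sigma_\theta$ is not comparable with $I_\theta^{-1}$, Theorem~\ref{thm:marg} still gives a necessary and sufficient condition, but we have not reduced it to matrix inequalities. By Example~\ref{ex:cantor}, the span of the tangent directions is not the right object in that case. It is an open problem to find a closed form.

\item It matters that convergence is demanded at every parameter value. Enumerate the rationals, and let $T_n$ be the first one within $n^{-1/4}$ of the sample mean. This estimator is consistent and has asymptotic variance zero at every rational. Theorem~\ref{thm:scalar} implies that it fails to have a centered normal limit at some irrational.

\item Our necessary conditions apply in particular to nonrandomized estimators, whereas our constructions use randomization. We have not determined which models allow it to be removed.

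\item Lemma~\ref{lem:anchor} uses the model only through the $\sqrt n$-consistency of $\hat\theta$ in a finite-dimensional space. In semiparametric models no such estimator of the full parameter is available in general. It would be interesting to know what replaces stratifications there.

\item Vovk \cite{Vovk09} shows that a computable estimator of a scalar parameter can be superefficient only at computable points. Which scattered sets are the sets of superefficiency of computable, asymptotically normal estimators?
\end{enumerate}

\appendix

\section{Baire category and stratifications}\label{app}

In this appendix, ``closed'' means relatively closed in $\Theta$. Such a set is locally compact. By the Baire category theorem, if a nonempty closed set is covered by countably many closed sets, then one of them contains a portion of it.

\begin{proof}[Proof of Lemma~\ref{lem:portion}]
$(1\Rightarrow2)$ Write each stratum as a countable union of compact sets. Every nonempty closed set has a portion inside one of these, and so inside a stratum. That portion inherits the property.

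$(2\Rightarrow1)$ Define closed sets by transfinite recursion, starting from $F_0=\Theta$. If $F_\xi\ne\emptyset$, choose a portion $D_\xi$ of $F_\xi$ with the property and put $F_{\xi+1}=F_\xi\setminus D_\xi$. At limit ordinals, take intersections. For each such $\xi$, some member of a fixed countable base meets $F_\xi$ but not $F_{\xi+1}$, and different $\xi$ require different members. So the recursion reaches $\emptyset$ at a countable ordinal. The sets $D_\xi$ partition $\Theta$. Each is the intersection of a closed set and an open set, and hence is $\sigma$-compact.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:baire}]
(1) If $f$ is of Baire class one, its restriction to any nonempty closed set has a point of continuity, by Baire's theorem \cite[Thm.~24.15]{Kechris}. That set therefore has a portion $D$ with $\diam f(D)\le\eps$, and Lemma~\ref{lem:portion} gives the stratification. Conversely, take such stratifications for $\eps=1,1/2,1/3,\dots$. The preimage of an open set $G$ is the union of those strata, from all of these stratifications, that $f$ maps into $G$. It is thus an $F_\sigma$ set.

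(2) The closed sets
\[
C_N=\{\theta:\rho(f_n(\theta),f_N(\theta))\le\eps/3\text{ for all }n\ge N\}
\]
cover $\Theta$. Hence every nonempty closed set has a portion $D$ inside some $C_N$. As $f_N$ is continuous, we may shrink $D$ so that $\diam f_N(D)\le\eps/3$. For $\theta,\theta'\in D$ and $n\ge N$,
\[
\rho\bigl(f_n(\theta),f(\theta')\bigr)\le\rho\bigl(f_n(\theta),f_N(\theta)\bigr)+\rho\bigl(f_N(\theta),f_N(\theta')\bigr)+\rho\bigl(f_N(\theta'),f(\theta')\bigr)\le\eps.
\]
The existence of such an $N$ is a hereditary property of $D$, so Lemma~\ref{lem:portion} gives the stratification. Letting $n\to\infty$ shows that $\diam f(D)\le\eps$, and so $f$ is of Baire class one by (1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scattered}]
$(1\Rightarrow2)$ The property of having at most one point or being disjoint from $S$ is hereditary. Let $F$ be nonempty and closed. If $S\cap F$ is not dense in $F$, then some portion of $F$ misses $S$. Otherwise, choose an open set $G$ such that $G\cap S\cap F$ is a single point $s$. The set $(G\cap F)\setminus\{s\}$ is relatively open in $F$ and misses $S$, so it is empty. Thus $\{s\}$ is a portion of $F$. Now apply Lemma~\ref{lem:portion}.

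$(2\Rightarrow3)$ This is immediate.

$(3\Rightarrow1)$ Let $A\subseteq S$ be nonempty, with closure $F$ in $\Theta$. Some portion of $F$ lies in a single stratum, and this portion contains a point $s\in A$. As $s$ is isolated in that stratum, it is isolated in $F$, and hence in $A$.
\end{proof}

\end{document}
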